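# Sketching for Ridge Regression: Structure, Minimax Limits, and Optimal Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

We answer three questions about sketched regression, allowing arbitrary linear measurements of the data and arbitrary estimators: (1) what form does an optimal sketch take? (2) how accurate can a sketch of a given size be on worst-case data? and (3) how accurate can it be in the high-dimensional linear model? For problems invariant under changes of variables, we show that every linear sketch can be replaced by an equally large *staircase*, which measures successive columns along nested subspaces. This gives the exact minimax error of sketched least squares for all dimensions and sketch sizes. For ridge regression, it gives the exact number of measurements needed for any accuracy and confidence. In the Gaussian random-effects model, we find the asymptotic Bayes risk of every linear sketch and prove that staircases are again optimal. For isotropic features, the optimal risk solves a quadratic equation, and is attained by adding the response as one extra row of the sketching matrix.

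## 1 Introduction

Sketching makes a large regression problem cheaper by replacing the data with a few linear measurements. For an $n\times p$ design $X$ and a response $Y$, the usual choice is a *row sketch* $(LX,LY)$, where $L$ has $m<n$ rows (Drineas et al., 2006; Sarlós, 2006). The errors of many such methods are known precisely. In particular, Liu & Dobriban (2020) found the limiting risk of several sketched ridge estimators when $n$ and $p$ grow proportionally. They observed that the *primal sketch*, which keeps $X^\top Y$ and approximates only $X^\top X$, can be very accurate, and that even marginal regression can be competitive.

These formulas do not say how far any method is from the best possible one. A linear sketch can project rows, project columns, sample entries, or take unstructured combinations of all the entries. It can then be followed by any estimator. Here we optimize over all of these choices.

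First, we prove a structure theorem. If a problem is invariant under linear changes of variables, then every linear sketch can be replaced by a staircase of the same size, with no loss of accuracy. This covers regression and subspace embedding in every norm.

Second, we find the minimax error for worst-case data. With $k$ arbitrary linear measurements of $(X,Y)$, the smallest expected relative error for least squares is exactly
$$\frac{n-m}{n-p}\cdot\frac{p}{m-p-1},\qquad m=\Big\lfloor \frac{k}{p+1}\Big\rfloor .$$
Thus the classical sketch-and-solve method, with a random orthogonal $L$, cannot be improved by any linear sketch and any estimator.

Third, we solve the same problem in the random-effects model of Liu & Dobriban, with Gaussian data and general feature covariance. The optimal sketch is a staircase in the eigenbasis of the covariance. For isotropic features, we show that the primal sketch stores the right information but does not use it optimally. A rank-one correction makes it optimal at every sketch size, and can reduce its risk by an arbitrarily large factor.

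Our arguments combine linear algebra and random matrix theory. The structure theorem uses a degeneration known in algebra through generic initial ideals (Galligo, 1974) and Cartan characters (Bryant et al., 1991). Its rank lemma is classical (cf. Flanders, 1962). For the linear model, we use the resolvent method of Haagerup & Thorbjørnsen (2005) and a matrix fixed point equation of the type studied by Helton et al. (2007). As in Bandeira et al. (2023), this equation is accurate because the covariance of the matrix entries has small operator norm. The remaining difficulties are that the posterior is not Gaussian, and that the equation must be optimized over all subspaces of matrices.

The closest earlier work is Epperly & Webber (2026). They compute the error displayed above for a random orthogonal $L$, and prove that no other $L$ is better *for the sketch-and-solve estimator*. For arbitrary estimators, Pilanci & Wainwright (2016) give lower bounds for row sketches up to constants, and Sridhar et al. (2020) give explicit bounds for Gaussian row sketches. Clarkson & Woodruff (2009) determine the order of the space needed for streaming regression. Kacham & Woodruff (2022) give bounds for sketched ridge regression, also up to constants. The gap between general and matrix-product sketches has been studied for matrix norms (Li et al., 2014). Analyses of particular sketched estimators include Wang et al. (2018), Dobriban & Liu (2019) and LeJeune et al. (2024). Ahfock et al. (2021) study combinations of full and primal sketches for least squares.

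Section 2 gives the structure theorem, Section 3 treats worst-case data, and Section 4 treats the linear model. All proofs are in the Appendix.

## 2 Structure of linear sketches

Let $Z\in\mathbb R^{n\times d}$ be a data matrix of rank $d$. In regression, $Z=[X\ Y]$ and $d=p+1$. Recording $k$ inner products $\langle M_a,Z\rangle=\operatorname{tr}(M_a^\top Z)$ is the same as recording the orthogonal projection of $Z$ on the span of the $M_a$. We therefore define a *linear sketch of size $k$* as a random subspace $V\subseteq\mathbb R^{n\times d}$, of dimension at most $k$, drawn independently of the data. A *decoder* is any measurable function of the projection $P_VZ$, the random seed of the sketch, and further independent randomness.

We call the sketch a *staircase* if
$$V=\{M:\ \text{column } j \text{ of } M \text{ lies in } V_j \text{ for all } j\},\qquad \mathbb R^n\supseteq V_1\supseteq V_2\supseteq\dots\supseteq V_d .$$
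Equivalently, there is one matrix $L$, and column $j$ of $Z$ is measured by the first $m_j=\dim V_j$ rows of $L$. The size is $m_1+\dots+m_d$. Row sketches are the staircases with all $m_j$ equal.

Let $\mathcal G$ be the group of invertible $d\times d$ matrices whose last row is a multiple of $e_d^\top$. In regression, $Z\mapsto Zg$ changes the basis of the features, rescales the response, and adds a linear function of the features to it. A bounded measurable loss $\ell(Z,a)\ge0$ is *coordinate-free* if:

1. For each $g\in\mathcal G$, there is a measurable map $\tau_g$ on outputs with $\ell(Zg,a)=\ell(Z,\tau_ga)$.
2. The functions $\ell(\cdot,a)$ are equicontinuous on the matrices of rank $d$.

For example, take any norm on $\mathbb R^n$ and any bounded, continuous, nondecreasing $\phi\ge0$. The following losses are coordinate-free:
$$\phi\Big(\frac{\|Xa-Y\|}{\min_b\|Xb-Y\|}-1\Big),\qquad\qquad \phi\Big(\sup_{w\ne0}\Big|\log\frac{a(w)}{\|Zw\|}\Big|\Big).\tag{1}$$
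The first is for regression. The second is for subspace embedding, where the output $a$ is a norm on $\mathbb R^d$. Condition 2 holds because $\|Z'w\|/\|Zw\|\to1$ uniformly in $w$ as $Z'\to Z$.

We measure the quality of a sketch by
$$\rho(V)=\sup_{\mathcal K}\ \inf_{\text{decoders}}\ \sup_{Z\in\mathcal K}\ \mathbb E\,\ell(Z,\hat a),$$
where $\mathcal K$ ranges over compact sets of matrices of rank $d$. Every method based on $V$ has worst-case risk at least $\rho(V)$.

**Theorem 1 (Reduction to staircases).** *For every linear sketch $V$, there is a staircase sketch $V^\circ$ with $\dim V^\circ=\dim V$ such that $\rho(V^\circ)\le\rho(V)$ for every coordinate-free loss.*

**Idea of the proof.** The proof is in Section A.1. By invariance, we may give the columns very different scales and then mix them in a generic way. Each measurement is then dominated by a single column. Genericity forces the subspaces that measure successive columns to be nested.

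In a staircase of size $k$, we have $m_j\le k/j$. This turns lower bounds for row sketches with arbitrary decoders into lower bounds for all linear sketches.

**Corollary 2 (Row sketches suffice).** *Consider either loss in (1), with an $\ell_q$ norm, $1\le q\le\infty$. Suppose that a sketch of size $k$ has $\rho(V)\le\rho_0$ for $(n+e)\times(d+e)$ matrices. Then some row sketch with at most $k/(e+1)$ rows has $\rho\le\rho_0$ for $n\times d$ matrices.*

With $e=d-1$, the row sketch has size at most $k$. Thus, up to a factor of two in the number of columns, general measurements offer no advantage for these problems.

## 3 Worst-case data

For squared loss, the structure theorem gives exact answers. Let $\lambda\ge0$, and define the ridge objective and the relative error of an estimator by
$$F_\lambda(b)=\frac1n\|Y-Xb\|_2^2+\lambda\|b\|_2^2,\qquad \Delta_\lambda=\frac{F_\lambda(\hat\beta)}{\min_b F_\lambda(b)}-1 .$$
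For $n\ge p+1$, let
$$\mathcal M_n(k,\lambda)=\inf\sup\mathbb E\,\Delta_\lambda,\qquad \mathcal P_n(k,\lambda,\epsilon)=\inf\sup\mathbb P(\Delta_\lambda>\epsilon).$$
The infima are over all linear sketches of $[X\ Y]$ of size $k$ and all decoders. The suprema are over all $[X\ Y]$ of rank $p+1$.

**Theorem 3 (Minimax error).** *Let $m=\lfloor k/(p+1)\rfloor$ and $f(n)=\dfrac{p\,(n-m)}{(n-p)(m-p-1)}$.*

*(a) If $p+2\le m\le n$, then $\mathcal M_n(k,0)=f(n)$, and for every $\lambda\ge0$,*
$$f(n)\le\mathcal M_n(k,\lambda)\le f(n+p).$$
*If $m\le p+1$ and $m<n$, then $\mathcal M_n(k,\lambda)=\infty$.*

*(b) For every $\lambda\ge0$ and $\epsilon>0$,*
$$\sup_n\mathcal P_n(k,\lambda,\epsilon)=\mathbb P\big(\chi^2_p>\epsilon\,\chi^2_{m-p+1}\big)\quad\text{if } m\ge p,$$
*where the two chi-square variables are independent. If $m<p$, the supremum is one.*

The upper bounds are attained by sketch-and-solve, with a Haar orthogonal matrix in (a) and a Gaussian matrix in (b). When $\lambda>0$, the method is applied to the usual augmented least squares problem. These upper bounds are known (see Epperly & Webber, 2026, and the references there). The new part is the matching lower bound for all linear sketches and decoders. The proof is in Section A.3.

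**Optimal sketch size.** For any $\lambda\ge0$, the number of measurements needed to guarantee $\mathbb E\Delta_\lambda\le\epsilon$ for all $n$ is exactly
$$(p+1)\big(p+1+\lceil p/\epsilon\rceil\big).$$
To guarantee $\mathbb P(\Delta_\lambda>\epsilon)\le\delta<1$ for all $n$, it is exactly
$$(p+1)\cdot\min\big\{m\ge p:\ \mathbb P(\chi^2_p>\epsilon\chi^2_{m-p+1})\le\delta\big\}.$$
For $\epsilon\le1$ and $\delta\le1/4$, the last number has order $p\,(p+\log(1/\delta))/\epsilon$.

**Scope.** The hard instances here are ill-conditioned, and they are scaled so that the penalty has little effect. We next consider well-conditioned data, where regularization matters.

## 4 The high-dimensional linear model

Let $Y=X\beta+\varepsilon$ and $X=U\Sigma^{1/2}$. Here $U$ has iid standard normal entries, $\beta\sim\mathcal N(0,\alpha^2I_p/p)$, $\varepsilon\sim\mathcal N(0,\sigma^2I_n)$, and the three are independent. We assume that $n,p\ge2$, and that $\alpha^2$, $\sigma^2$, $p/n$ and the eigenvalues of $\Sigma$ lie in a fixed interval $[1/K_0,K_0]$. The constants $K$ and the $O(\cdot)$ terms below depend only on $K_0$. The parameters $\alpha,\sigma,\Sigma$ are known.

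The risk is the prediction error $\mathbb E\|\Sigma^{1/2}(\hat\beta-\beta)\|_2^2$. When $\Sigma=I_p$, this is the mean squared error (MSE). Without sketching, optimally tuned ridge regression is the Bayes estimator.

We work in the eigenbasis of $\Sigma$ and write
$$\theta=\Sigma^{1/2}\beta,\qquad C=\alpha^2\Sigma/p=\operatorname{diag}(c_1\ge\dots\ge c_p),\qquad s^2=\sigma^2+\operatorname{tr}C .$$
The decoder always knows $Y$. We consider two classes of sketches, indexed by $\iota\in\{0,1\}$.

- **Oblivious sketches** ($\iota=0$). The decoder receives $k$ linear measurements of $X$, chosen independently of the data. This includes every sketch of size $k$ from Section 2.
- **Response-aware sketches** ($\iota=1$). The decoder receives $X^\top Y$ and $k$ linear measurements of $X$, which may be chosen after seeing $Y$. This includes the primal sketch, marginal regression, and subsampling based on the responses.

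Let $R^*_\iota(k)$ be the smallest risk over all sketches in the class and all decoders.

### 4.1 Risk of an arbitrary sketch

Put $N=n-\iota$. If $\iota=0$, let $W=U$. If $\iota=1$, let $z=U^\top Y/\|Y\|$ and $W=O^\top U$. Here the columns of $O$ are an orthonormal basis of $Y^\perp$, chosen as a function of $Y/\|Y\|$. In both cases, the measurements amount to observing $\widehat W=PW$, where $P$ is an orthogonal projection of rank at most $k$ on the space $\mathbb R^{N\times p}$. When $\iota=1$, $P$ may depend on $Y$.

For an orthonormal basis $(E_a)$ of the range of $P$, define
$$\eta(A)=\sum_aE_aAE_a^\top,\qquad \eta^*(B)=\sum_aE_a^\top BE_a .$$
Define $\eta_\perp,\eta_\perp^*$ in the same way from $I-P$. These maps preserve positive semidefiniteness, and
$$\eta(A)+\eta_\perp(A)=\operatorname{tr}(A)I_N,\qquad \eta^*(B)+\eta^*_\perp(B)=\operatorname{tr}(B)I_p.$$
Set
$$T=\sigma^2I_N+\eta_\perp(C),\qquad D=\big(C^{-1}+\iota\,\eta_\perp^*(I_N)/s^2\big)^{-1}.$$
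The matrix $T$ is the noise covariance, inflated by the unmeasured part of the design. Consider the weighted ridge estimator
$$\hat\theta=A^{-1}b,\qquad A=D^{-1}+\widehat W^\top T^{-1}\widehat W+\iota\frac{zz^\top}{\sigma^2},\qquad b=\begin{cases}\widehat W^\top T^{-1}Y,&\iota=0,\\ U^\top Y/\sigma^2,&\iota=1.\end{cases}\tag{2}$$

**Theorem 4 (Bayes risk of a sketch).** *For every $P$, the equations*
$$M=\big(D^{-1}+\eta^*(G)\big)^{-1},\qquad G=\big(T+\eta(M)\big)^{-1}\tag{3}$$
*have a unique solution with $0\prec M\preceq C$, denoted $M(P)$. For every sketch in either class, the Bayes risk and the risk of $\hat\beta=\Sigma^{-1/2}\hat\theta$ both equal*
$$\mathbb E\operatorname{tr}M(P)+O(p^{-1/2}\log p).$$

**Idea of the proof.** The proof is in Sections A.4 and A.5. The posterior is not Gaussian, since the variance of the unmeasured signal depends on $\theta$. We show that the gradient of its log-density is nevertheless close to an affine function, uniformly over sketches. Integration by parts then identifies both the posterior mean and the risk.

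### 4.2 Optimal sketches

A *shape* is a sequence of integers $\mathbf m=(m_1,\dots,m_p)$ with $N\ge m_1\ge\dots\ge m_p\ge0$. Its size is $|\mathbf m|=\sum_jm_j$. Let
$$\psi(x)=\frac1{s^2-x}-\frac{\iota}{s^2},\qquad \varphi(c,r)=\frac{c^2r}{1+cr},$$
and consider the scalar equations
$$q_j=\varphi\big(c_j,r_j(q)\big),\qquad r_j(q)=\frac{\iota N}{s^2}+\sum_{i=1}^{m_j}\psi\Big(\sum_{l:\,m_l\ge i}q_l\Big).\tag{4}$$
They have a unique solution with $0\le q_j\le c_j$. We write $R_\iota(\mathbf m)=\sum_j(c_j-q_j)$.

**Theorem 5 (Staircases are optimal).** *For $\iota\in\{0,1\}$ and every $k$,*
$$R^*_\iota(k)=\min_{|\mathbf m|\le k}R_\iota(\mathbf m)+O(p^{-1/2}\log p).$$
*This risk is attained by the estimator (2), applied to any fixed staircase sketch of $X$ whose shape is a minimizer.*

Directions of larger variance therefore receive at least as many measurements, and all directions share their rows. Also, once $X^\top Y$ is available, adapting the other measurements to $Y$ brings no further gain.

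**Idea of the proof.** The proof is in Section A.6. For a general $P$, the matrices $C$ and $M(P)$ need not commute. We diagonalize the solution of (3), and then apply two majorization inequalities. One concentrates the measurements in nested sets of rows. The other aligns them with the eigenvectors of $\Sigma$.

#### 4.2.1 Isotropic features: primal sketching and marginal regression

When $\Sigma=I_p$, the best shape is a rectangle and the answer is explicit.

**Theorem 6 (Optimal tradeoff).** *Let $\Sigma=I_p$, fix $\alpha$ and $\sigma$, and let $p/n\to\gamma\in(0,\infty)$ and $k/(np)\to\xi\in[0,1]$. Then $R^*_\iota(k)$ converges to the unique positive solution $R$ of*
$$\frac1R=\frac1{\alpha^2}+\frac1\gamma\left[\frac{\xi}{\sigma^2+R}+\iota\,\frac{1-\xi}{\sigma^2+\alpha^2}\right].\tag{5}$$
*Let $L$ have $m=\min(\lfloor k/p\rfloor,N)$ orthonormal rows. For $\iota=0$, the limit is attained by ridge regression on $(LX,LY)$. For $\iota=1$, it is attained by*
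$$\hat\beta=\big(X^\top\Pi X/n+\lambda I_p\big)^{-1}X^\top Y/n,\qquad \lambda=\frac{\sigma^2}{n}\Big(\frac p{\alpha^2}+\frac{n-1-m}{\alpha^2+\sigma^2}\Big),\tag{6}$$
*where $\Pi$ is the orthogonal projection on the span of $Y$ and the rows of $L$.*

**Correcting the primal sketch.** The primal sketch of Liu & Dobriban has $L^\top L$ in place of $\Pi$. The correction needs no further access to $X$, because
$$X^\top\Pi X=(LX)^\top LX+vv^\top,\qquad v=\frac{X^\top Y-(LX)^\top LY}{\|Y-L^\top LY\|}.$$
It can matter greatly. If $\gamma<\xi<1$, then (5) gives $R\le\gamma\sigma^2/(\xi-\gamma)$, which vanishes with the noise. By their formula, the uncorrected estimator has limiting squared bias
$$\alpha^2\big[(\lambda+\xi-1)^2+\gamma(1-\xi)\big]\int(\xi x+\lambda)^{-2}\,d\mu_{\gamma/\xi}(x),$$
where $\mu_{\gamma/\xi}$ is the Marchenko–Pastur law. This does not depend on $\sigma$, and is bounded away from zero over all $\lambda$.

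**Marginal regression.** For $\xi=0$ and $\iota=1$, equation (5) gives
$$R=\alpha^2\Big(1-\frac{\alpha^2}{\alpha^2(1+\gamma)+\gamma\sigma^2}\Big).$$
This is the MSE that Liu & Dobriban found for tuned marginal regression. Hence marginal regression is optimal among all response-aware methods with $o(np)$ measurements.

**Numerical examples.** The table evaluates the limiting formulas at $\xi=1/2$ and $\sigma=1$.

| | Marginal | Tuned primal sketch | Best oblivious | Best response-aware | No sketch |
|---|---|---|---|---|---|
| $\gamma=0.7,\ \alpha=1$ | 0.58 | 0.57 | 0.70 | 0.55 | 0.51 |
| $\gamma=0.2,\ \alpha=3$ | 1.64 | 1.18 | 0.60 | 0.49 | 0.24 |

**Limitations.** Our lower bounds count real-valued measurements, not running time. They do not cover methods that choose new measurements after seeing earlier measurements of $X$. Such methods include iterative sketching and the dual sketch of Liu & Dobriban. For general $\Sigma$, Theorem 5 leaves a finite minimization over shapes, for which we have no closed form.

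## A Appendix

### A.1 Proof of Theorem 1

**Degeneration.** Fix a subspace $V$ and an invertible matrix $h$ with rows $h_1^\top,\dots,h_d^\top$, where $h_d=e_d$. Define $V^{(0)}=V$ and
$$V^{(j)}=\{M\in V^{(j-1)}:Mh_j=0\},\qquad V_j=\{Mh_j:M\in V^{(j-1)}\}.$$
Then $V^{(d)}=\{0\}$ and $\dim V_j=\dim V^{(j-1)}-\dim V^{(j)}$. Let $V^\circ$ be the space of matrices whose $j$-th column lies in $V_j$ for each $j$. It has the same dimension as $V$.

Let $g_t=\operatorname{diag}(t^{-1},\dots,t^{-d})\,h\in\mathcal G$ and $V(t)=\{Mg_t^\top:M\in V\}$. Since $\langle M,Zg_t\rangle=\langle Mg_t^\top,Z\rangle$, observing $P_V(Zg_t)$ is equivalent to observing $P_{V(t)}Z$.

Choose a basis of $V$ as the union, over $j$, of bases of complements of $V^{(j)}$ in $V^{(j-1)}$. For an element $M$ of the $j$-th group,
$$t^jMg_t^\top\to(Mh_j)e_j^\top\qquad\text{as }t\to\infty.$$
These limits form a basis of $V^\circ$. Therefore $P_t:=P_{V(t)}$ converges to $P^\circ:=P_{V^\circ}$.

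**Nestedness.** Draw $h_1,\dots,h_{d-1}$ as independent standard Gaussian vectors. Then $h$ is almost surely invertible. Fix $j<d$ and condition on $h_1,\dots,h_{j-1}$. The rank of the map $M\mapsto Mu$ on $V^{(j-1)}$ takes its maximal value $r$ for all $u$ outside a proper algebraic set. So it is almost surely maximal at $u=h_j$.

Choose $M_1,\dots,M_r\in V^{(j-1)}$ such that the $M_ih_j$ form a basis of $V_j$. Suppose that some $M_0\in V^{(j)}$ has $M_0h_{j+1}\notin V_j$. Put $u=h_j+xh_{j+1}$. For small $x\ne0$, the vectors
$$M_1u,\ \dots,\ M_ru,\qquad x^{-1}M_0u=M_0h_{j+1}$$
are linearly independent. This contradicts maximality, so $V_{j+1}\subseteq V_j$.

Now let $V$ be random. By Fubini's theorem, there is a deterministic $h$ for which $V^\circ$ is almost surely a staircase. We fix this $h$. It does not depend on the loss.

**Transfer of decoders.** Rescale so that $\ell\le1$, and fix $\mathcal K$ and $\delta>0$. By equicontinuity, there is $\nu'>0$ with the following two properties:

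- The closed $\nu'$-neighborhood $\mathcal K'$ of $\mathcal K$ consists of matrices of rank $d$.
- $|\ell(Z,a)-\ell(Z',a)|\le\delta$ for all $a$, whenever $Z\in\mathcal K$ and $\|Z-Z'\|_F\le\nu'$.

Let $\Xi$ be an independent standard Gaussian matrix. Choose $\nu>0$ with $\mathbb P(\nu\|\Xi\|_F>\nu')\le\delta$.

There is a decoder for $V$ with risk at most $\rho(V)+\delta$ on the compact set $\mathcal K'g_t$. Composing it with $\tau_{g_t}$ gives a decoder $\mathcal D_t$ for $V(t)$ with the same bound on $\mathcal K'$. Hence, for $Z\in\mathcal K$ and $Z'=Z+\nu\Xi$,
$$\mathbb E\,\ell\big(Z,\mathcal D_t(P_tZ')\big)\le\rho(V)+3\delta .$$

A decoder for $V^\circ$ can generate $\Xi$, compute $P^\circ Z'$, and output $\mathcal D_t(P_tP^\circ Z')$. We have $P_tP^\circ Z'=P_tJ_tZ'$, where
$$J_t=P_tP^\circ+(I-P_t)(I-P^\circ)\to I .$$
Given the seed, $J_tZ'$ has law $\mathcal N(J_tZ,\nu^2J_tJ_t^\top)$. This converges in total variation to the law of $Z'$, uniformly over $Z\in\mathcal K$. By dominated convergence over the seed, the new decoder has risk at most $\rho(V)+4\delta$ on $\mathcal K$ for large $t$. ∎

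### A.2 Proof of Corollary 2

Apply the staircase from Theorem 1 to the block diagonal matrix $\operatorname{diag}(I_e,Z)$. Its first $e$ columns are known. The others are measured inside $V_{e+1}$, which has dimension at most $k/(e+1)$. Let the rows of $L$ be the last $n$ coordinates of a basis of $V_{e+1}$. Then $LZ$ determines all the measurements.

For regression, discard the first $e$ coordinates of the output. This cannot increase the residual norm, and the two problems have the same minimum. For subspace embedding, restrict the output norm to the last $d$ coordinates. In both cases the loss does not increase. ∎

### A.3 Proof of Theorem 3

**Reduction to a row sketch of the response.** Let $\phi\ge0$ be bounded, continuous and nondecreasing. Suppose that a method using $V$ has $\mathbb E\phi(\Delta_\lambda)\le\rho_0$ on all inputs. Running it on $tZ$ gives the same guarantee for the penalty $\lambda/t^2$.

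On a compact set of matrices of rank $p+1$, we have $F_0(a)\ge c(1+\|a\|^2)$ for some $c>0$. So $F_{\lambda/t^2}/F_0\to1$ uniformly as $t\to\infty$. It follows that $\rho(V)\le\rho_0$ for the coordinate-free loss $\phi(\Delta_0)$.

By Theorem 1, a staircase has the same guarantee. Its last subspace has dimension at most $m$. Assume $m\le n$. The staircase then reveals no more than $(X,LY)$, for some $L$ with $m$ orthonormal rows that is independent of the data.

Every prior puts nearly all its mass on a compact set, and $\phi$ is bounded. Thus $\rho_0$ is at least the Bayes risk given $(X,LY)$, under any prior. We choose $X$ with iid standard normal entries and
$$Y=Xb+r,\qquad b\sim\mathcal N(0,\tau^2I_p),\qquad r\mid X\sim\mathcal N(0,I_n-XX^+),$$
with $b$ independent of $(X,r)$. By rotation invariance, we may take $L$ fixed. The error of an output $a$ is $\Delta_0=\|X(a-b)\|^2/\|r\|^2$.

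If $m<p$, choose a unit vector $v=v(X)$ with $LXv=0$. Then $v^\top b\sim\mathcal N(0,\tau^2)$ is independent of $(X,r,LY)$. So $\Delta_0\to\infty$ in probability as $\tau\to\infty$, uniformly over decoders. This proves both claims for $m<p$.

For $m\ge p$, put
$$u=(LX)^+Lr,\qquad w=\big(I-LX(LX)^+\big)Lr .$$
The observation is equivalent to $(X,w,\tilde b)$, where $\tilde b=b+u$. As $\tau\to\infty$, the total variation distance between the laws of $(X,r,\tilde b)$ and $(X,r,b)$ vanishes. So $\tilde b$ becomes independent of $(X,r)$. Writing the output as $\tilde b+a'$, we obtain
$$\rho_0\ge\inf_{a'=a'(X,w)}\mathbb E\,\phi\Big(\frac{\|X(a'+u)\|^2}{\|r\|^2}\Big).\tag{7}$$

Given $X$, the vector $L^\top w$ is the orthogonal projection of $r$ on $\{L^\top x:x\perp\operatorname{col}(LX)\}$, which is a subspace of $\operatorname{col}(X)^\perp$. Hence $r'=r-L^\top w$ is centered Gaussian and independent of $w$. Moreover,
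$$u=(LX)^+Lr',\qquad \|r\|^2=\|w\|^2+\|r'\|^2 .$$
With $H=X^\top X$ and $H_L=X^\top L^\top LX$, the conditional covariance of $u$ is $H_L^{-1}-H^{-1}$.

**Lower bound in (a).** Take $\phi(x)=\min(x,2B)$ and average over the symmetry $r'\mapsto-r'$. We have
$$\tfrac12\big[\phi(x)+\phi(y)\big]\ge\min\big(B,\tfrac12(x+y)\big).$$
By the parallelogram law, the right side of (7) is therefore at least $\mathbb E\min(B,\|Xu\|^2/\|r\|^2)$. Let $B\to\infty$. Since the direction of $r$ is independent of its norm,
$$\mathbb E\frac{\|Xu\|^2}{\|r\|^2}=\frac{\mathbb E\operatorname{tr}[(H-H_L)H_L^{-1}]}{n-p}=\frac{n-m}{n-p}\,\mathbb E\operatorname{tr}H_L^{-1}.\tag{8}$$
Here we used that $H-H_L$ and $H_L$ are independent Wishart matrices, with $n-m$ and $m$ degrees of freedom. The last expectation is $p/(m-p-1)$ if $m\ge p+2$, and is infinite otherwise.

**Lower bound in (b).** Let $n\to\infty$. Since $\|r\|^2/n\to1$ in probability, we may replace $\|r\|^2$ by $n$ in (7). The error is $o(1)$, uniformly in $a'$.

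Anderson's lemma (Anderson, 1955) states that, for a centered Gaussian vector $\zeta$ and nondecreasing $\phi$, the function $x\mapsto\mathbb E\phi(\|x+\zeta\|^2)$ is minimized at zero. Applying it conditionally on $(X,w)$ shows that $a'=0$ is optimal.

As $H/n\to I_p$, the variable $\|Xu\|^2/n$ converges in law to $g^\top H_L^{-1}g$, with $g\sim\mathcal N(0,I_p)$ independent of $H_L$. This has the law of $\chi_p^2/\chi^2_{m-p+1}$. Finally, let $\phi$ increase to the indicator of $(\epsilon,\infty)$.

**Upper bounds.** For $\lambda=0$, use $\hat\beta=(LX)^+LY$ with a Haar matrix $L$. Its error depends only on the position of $L$ relative to $\operatorname{col}(X)$ and the residual direction. So it has the law of $\|Xu\|^2/\|r\|^2$ above, and its mean is (8).

With a Gaussian $L$, the error is $\|G^+g\|^2$, where $G\in\mathbb R^{m\times p}$ and $g\in\mathbb R^m$ are independent and standard Gaussian. This has the law of $\chi^2_p/\chi^2_{m-p+1}$.

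For $\lambda>0$, append the $p$ known rows $[\sqrt{n\lambda}\,I_p\ \ 0]$ to $[X\ Y]$, and apply the same methods with $n+p$ rows. Each method uses at most $m(p+1)\le k$ measurements of the data. ∎

### A.4 The fixed point equation

For a fixed $P$, define
$$\Phi(M)=\Big(D^{-1}+\eta^*\big((T+\eta(M))^{-1}\big)\Big)^{-1}.$$
This map is increasing in the Loewner order, and $0\prec\Phi(0)\preceq\Phi(M)\preceq C$ for $M\succeq0$. Its iterates from $C$ therefore decrease to a positive definite fixed point. The next lemma gives uniqueness and stability.

**Lemma 7 (Comparison).** *Let $0\prec M,M'\preceq C$ and $\delta,\delta'\ge0$. If $M\succeq e^{-\delta}\Phi(M)$ and $M'\preceq e^{\delta'}\Phi(M')$, then*
$$M\succeq e^{-(\delta+\delta')s^2/\sigma^2}M'.$$

*Proof.* Put $\kappa=1-\sigma^2/s^2$. We have $\sigma^2I\preceq T$ and $T+\eta(M')\preceq T+\eta(C)=s^2I$. So for $0<t\le1$,
$$T+\eta(tM')\succeq(\kappa t+1-\kappa)\big(T+\eta(M')\big)\succeq t^\kappa\big(T+\eta(M')\big).$$
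Hence $\Phi(tM')\succeq t^\kappa\Phi(M')$.

Take the largest $t\in(0,1]$ with $M\succeq tM'$. Then
$$M\succeq e^{-\delta}\Phi(tM')\succeq e^{-\delta-\delta'}t^\kappa M'.$$
By maximality, $t\ge e^{-\delta-\delta'}t^\kappa$, which is the claim. ∎

### A.5 Proof of Theorem 4

We condition throughout on the seed of the sketch. We write $\|\Lambda\|_{HS}$ for the Hilbert–Schmidt norm of a linear map between Euclidean spaces. For $w\sim\mathcal N(0,\Gamma)$, the variance formula for quadratic forms, applied to each coordinate, gives
$$\mathbb E\|\Lambda(ww^\top-\Gamma)\|^2\le2\|\Gamma\|^2\|\Lambda\|_{HS}^2.\tag{9}$$
Also, $\|D\|\le\|C\|\le K/p$.

**Step 1: the posterior.** Define
$$s_\theta^2=\sigma^2+\|\theta\|^2,\qquad T_\theta=\sigma^2I+\eta_\perp(\theta\theta^\top)=s_\theta^2I-\eta(\theta\theta^\top),$$
$$x=\widehat W\theta-(1-\iota)Y,\qquad w=T_\theta^{-1}x .$$
We claim that the posterior density of $\theta$ is proportional to $e^{-\mathcal H}$, where
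$$2\mathcal H(\theta)=\theta^\top C^{-1}\theta+\log\det T_\theta+x^\top T_\theta^{-1}x+\iota\,\frac{(\|Y\|-z^\top\theta)^2}{\sigma^2}.\tag{10}$$
We also claim that, given $\theta$ and $P$,
$$w\sim\mathcal N(0,\Gamma),\qquad\Gamma=T_\theta^{-1}-\iota I/s_\theta^2\preceq\sigma^{-2}I.\tag{11}$$

For $\iota=0$, both claims follow from $Y\mid\theta,\widehat W\sim\mathcal N(\widehat W\theta,T_\theta)$.

For $\iota=1$, condition on $(\theta,Y)$. The rows of $W$ are then iid $\mathcal N(0,I-\theta\theta^\top/s_\theta^2)$, and are independent of $z$. The vector $z$ has the conditional law of one row of $U$, given that its response equals $\|Y\|$. As a function of $\theta$, the joint density of $(Y,z)$ is therefore proportional to
$$s_\theta^{-N}\exp\big\{-(\|Y\|-z^\top\theta)^2/(2\sigma^2)\big\}.$$

Define $S:\mathbb R^N\to\operatorname{range}(P)$ by $Sv=P(v\theta^\top)$. Then $S^\top\widehat W=\widehat W\theta=x$ and $S^\top S=\eta(\theta\theta^\top)$. On the range of $P$, the conditional covariance of $\widehat W$ is $I-SS^\top/s_\theta^2$. This has determinant $s_\theta^{-2N}\det T_\theta$ and inverse $I+ST_\theta^{-1}S^\top$. Multiplying the densities cancels the powers of $s_\theta$ and gives (10). Finally, $x$ has covariance
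$$S^\top S-(S^\top S)^2/s_\theta^2=T_\theta-T_\theta^2/s_\theta^2,$$
which gives (11).

**Step 2: the gradient is nearly affine.** Differentiating (10),
$$\nabla\mathcal H=C^{-1}\theta+\widehat W^\top w+\eta_\perp^*(T_\theta^{-1}-ww^\top)\theta+\iota\,z(z^\top\theta-\|Y\|)/\sigma^2 .$$
Comparing with (2), we find $\nabla\mathcal H=A(\theta-\hat\theta)+e$, where $e=e_1+e_2+e_3$ and
$$e_1=\widehat W^\top T^{-1}(T-T_\theta)w,\qquad e_2=\eta_\perp^*(\Gamma-ww^\top)\theta,\qquad e_3=\iota\,(s_\theta^{-2}-s^{-2})\,\eta^*_\perp(I)\theta .$$
We bound the three terms, using $\|A^{-1}\|\le K/p$.

Since $\|\eta_\perp^*(I)\|\le N$,
$$\mathbb E\|A^{-1}e_3\|^2\le K\,\mathbb E\big[(\|\theta\|^2-\operatorname{tr}C)^2\|\theta\|^2\big]\le K/p.$$

The map $B\mapsto\eta_\perp^*(B)\theta$ has squared Hilbert–Schmidt norm $\sum_i\|(I-P)(u_i\theta^\top)\|_F^2\le N\|\theta\|^2$, where $(u_i)$ is the standard basis of $\mathbb R^N$. By (9) and (11), $\mathbb E\|A^{-1}e_2\|^2\le K/p$.

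Since $\widehat W^\top T^{-1}\widehat W\preceq A$, we have $\|A^{-1}\widehat W^\top T^{-1/2}\|^2\le K/p$. By (11),
$$\mathbb E\|A^{-1}e_1\|^2\le\frac Kp\,\mathbb E F(\theta,P),\qquad F(\theta,P)=\|\eta_\perp(\theta\theta^\top-C)\|_F^2 .$$
The entries of $\eta_\perp$ are a rearrangement of those of $I-P$. Thus $\|\eta_\perp\|_{HS}^2\le Np$, and (9) gives $\mathbb EF(\theta,P)\le K$ for every fixed $P$.

When $\iota=1$, $P$ may depend on $Y$. The direction of $Y$ is independent of $(\theta,\|Y\|)$, so we condition on it. Let $y=\log\|Y\|^2$. Given $\theta$, this is a shift of $\log\chi^2_n$, and so its density is at most $K\sqrt n$. By the concentration of $\chi_n^2$ and $\|\theta\|^2$, there is a fixed interval $J$ of length $K\sqrt{(\log n)/n}$ with $\mathbb P(y\notin J)\le n^{-4}$. Hence
$$\mathbb E\big[F\,1_{y\in J}\big]\le K\sqrt n\int_J\sup_{P}\mathbb E_\theta F(\theta,P)\,dy\le K\sqrt{\log n}.$$
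On the complement, use $F\le N(\|\theta\|^2+\operatorname{tr}C)^2$ and Cauchy–Schwarz. Altogether,
$$\omega^2:=\mathbb E\|A^{-1}e\|^2\le K(\log p)/p .$$

**Step 3: integration by parts.** The posterior has Gaussian tails, and $\nabla\mathcal H$ grows polynomially. Therefore
$$\mathbb E[\nabla\mathcal H\mid\text{data}]=0,\qquad \mathbb E[(\theta-\hat\theta)^\top A^{-1}\nabla\mathcal H\mid\text{data}]=\operatorname{tr}A^{-1}.$$
The first identity gives $\hat\theta-\mathbb E[\theta\mid\text{data}]=\mathbb E[A^{-1}e\mid\text{data}]$. So the risk of $\hat\theta$ exceeds the Bayes risk by at most $\omega^2$. In particular, it is at most $\operatorname{tr}C+\omega^2$. The second identity and Cauchy–Schwarz then give
$$\big|\,\mathbb E\|\hat\theta-\theta\|^2-\mathbb E\operatorname{tr}A^{-1}\big|\le K\omega .$$

**Step 4: reduction to a Gaussian matrix.** Removing the rank-one term from $A$ changes $\operatorname{tr}A^{-1}$ by at most $\|D\|$. What remains is
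$$\operatorname{tr}\big[D(I+B^\top B)^{-1}\big],\qquad B=T^{-1/2}\widehat WD^{1/2}.$$
Put
$$\widetilde M=(I+B^\top B)^{-1},\qquad \widetilde G=(I+BB^\top)^{-1},\qquad \widetilde N=B\widetilde M.$$
These have operator norm at most one. They are 2-Lipschitz functions of $B$ in Frobenius norm, as one sees by differentiating and using $\|\widetilde N\|\le1/2$.

For $\iota=1$, write $W=W^0(I-\theta\theta^\top/s_\theta^2)^{1/2}$, where $W^0$ is standard Gaussian and independent of $(\theta,Y)$. Then $\mathbb E\|W-W^0\|_F^2\le N$. Replacing $W$ by $W^0$ changes $B$ by $O(1)$ in expected Frobenius norm. It thus changes the expected trace by at most $K\|D\|_F\le Kp^{-1/2}$. In both cases, we may now take $P$ fixed and $W$ standard Gaussian.

**Step 5: the resolvent.** Write $B=\sum_ag_aB_a$, with iid standard normal $g_a$ and $B_a=T^{-1/2}E_aD^{1/2}$. The covariance of the entries of $B$ has operator norm $v^2\le K/p$. Define
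$$\widetilde\eta^*(F)=\sum_aB_a^\top FB_a,\qquad \chi(F)=\sum_aB_a^\top FB_a^\top .$$
We have $I=\widetilde M+B^\top\widetilde N$ and $\partial_{g_a}\widetilde N=\widetilde GB_a\widetilde M-\widetilde NB_a^\top\widetilde N$. Gaussian integration by parts gives
$$I=\mathbb E\big[(I+\widetilde\eta^*(\widetilde G))\widetilde M\big]-\mathbb E\big[\chi(\widetilde N)\widetilde N\big].\tag{12}$$

The entries of both $\widetilde\eta^*$ and $\chi$ are rearrangements of the entries of the covariance of $B$. So their squared Hilbert–Schmidt norms are at most $Npv^4$. Also, $\mathbb E\widetilde N=0$ by the symmetry $B\mapsto-B$. We apply the Gaussian Poincaré inequality, $\operatorname{Var}f(g)\le\mathbb E\|\nabla f(g)\|^2$, to each coordinate. This yields
$$\mathbb E\|\widetilde\eta^*(\widetilde G-\mathbb E\widetilde G)\|_F^2+\mathbb E\|\chi(\widetilde N)\|_F^2\le KNpv^6\le K/p .$$
By (12),
$$\big\|\mathbb E\widetilde M-(I+\widetilde\eta^*(\mathbb E\widetilde G))^{-1}\big\|\le Kp^{-1/2}.$$
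Since $\|\widetilde\eta^*(I)\|\le K$, these two symmetric matrices agree up to factors $e^{\pm Kp^{-1/2}}$ in the Loewner order, once $p$ is large. For bounded $p$, the theorem holds by adjusting the constant. The same argument applies to $B^\top$.

Put $\overline M=D^{1/2}(\mathbb E\widetilde M)D^{1/2}$ and $\overline G=T^{-1/2}(\mathbb E\widetilde G)T^{-1/2}$. We have shown that $(\overline M,\overline G)$ satisfies both equations in (3) up to factors $e^{\pm Kp^{-1/2}}$. Thus $\overline M$ agrees with $\Phi(\overline M)$ up to such factors. Lemma 7, applied in both directions, gives $|\operatorname{tr}\overline M-\operatorname{tr}M(P)|\le Kp^{-1/2}$. Together with Steps 3 and 4, this proves the theorem. ∎

### A.6 Proof of Theorem 5

Put $Q=C-M$. Equations (3) can be written as
$$G^{-1}=s^2I-\eta(Q),\qquad (C-Q)^{-1}-C^{-1}=\frac{\iota N}{s^2}I+\eta^*\Big(G-\frac{\iota}{s^2}I\Big).\tag{13}$$

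**Upper bound.** Let $P_{\mathbf m}$ be the projection on the entries $(i,j)$ with $i\le m_j$. Its map $\Phi_{\mathbf m}$ preserves diagonal matrices, and
$$\Phi_{\mathbf m}\big(C-\operatorname{diag}q\big)=\operatorname{diag}\big(c_j-\varphi(c_j,r_j(q))\big).$$
By Section A.4, the system (4) has a unique solution, and $\operatorname{tr}M(P_{\mathbf m})=R_\iota(\mathbf m)$.

For $\iota=0$, every staircase of shape $\mathbf m$ becomes $P_{\mathbf m}$ after a rotation of the rows. For $\iota=1$, we have $m_1\le n-1$, so $Y\notin V_1$ almost surely. The projections of the $V_j$ on $Y^\perp$ are then nested, with dimensions $m_j$. A suitable choice of $O$ again gives $P_{\mathbf m}$. Theorem 4 now gives the upper bound.

For the lower bound, fix any $P$ of rank at most $k$. By Theorem 4, it suffices to find a shape with $|\mathbf m|\le k$ and $\operatorname{tr}M(P)\ge R_\iota(\mathbf m)-K/p$.

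**Diagonalization.** Let $(v_j)$ be an orthonormal eigenbasis of $Q$, with eigenvalues $q_j\ge0$. Let $(u_i)$ be an orthonormal eigenbasis of $G$. Set
$$a_{ij}=\|P(u_iv_j^\top)\|_F^2\in[0,1],\qquad x_i=\sum_ja_{ij}q_j,\qquad \tilde c_j=v_j^\top Cv_j .$$
Then $\sum_{i,j}a_{ij}=\operatorname{rank}P\le k$. Order the $v_j$ so that $\sum_ia_{ij}$ is nonincreasing in $j$, and let $m_j=\lfloor\sum_ia_{ij}\rfloor$. This defines a shape of size at most $k$.

By the first equation in (13), $G$ has eigenvalues $1/(s^2-x_i)$. By the second,
$$\tilde r_j:=v_j^\top\big[(C-Q)^{-1}-C^{-1}\big]v_j=\frac{\iota N}{s^2}+\sum_ia_{ij}\psi(x_i).$$
Next we use the identity
$$(C-Q)^{-1}-C^{-1}=\int_0^1(C-tQ)^{-1}Q(C-tQ)^{-1}dt .$$
We have $Q\succeq q_jv_jv_j^\top$ and $v_j^\top(C-tQ)^{-1}v_j\ge1/(\tilde c_j-tq_j)$. Therefore
$$\tilde r_j\ge\int_0^1\frac{q_j\,dt}{(\tilde c_j-tq_j)^2}=\frac1{\tilde c_j-q_j}-\frac1{\tilde c_j}.$$
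Equivalently,
$$q_j\le\varphi(\tilde c_j,\tilde r_j).\tag{14}$$

**Rearranging the rows.** Let $x_i^+=\sum_{j:\,m_j\ge i-1}q_j$. This is a nonincreasing sequence in $[0,\operatorname{tr}C]$. For any set $I$ of $l$ rows,
$$\sum_{i\in I}x_i\le\sum_j\min(l,m_j+1)\,q_j=\sum_{i=1}^lx_i^+ .$$
We use the Tomić–Weyl inequality (Marshall et al., 2011). It states that if the partial sums of one nonincreasing sequence are bounded by those of another, then this remains true after applying an increasing convex function to each term.

On $[0,\operatorname{tr}C]$, the function $\psi$ is increasing and convex, with $0\le\psi\le\sigma^{-2}$. So the sum of the $l$ largest $\psi(x_i)$ is at most $\sum_{i\le l}\psi(x_i^+)$. Since $a_{ij}\in[0,1]$ and $\sum_ia_{ij}\le m_j+1$, we obtain
$$\tilde r_j\le\frac{\iota N}{s^2}+\sum_{i=1}^{m_j+1}\psi(x_i^+)\le r_j(q)+\sigma^{-2}=:r_j^+ .\tag{15}$$
Here $r_j(\cdot)$ is the function in (4) for the shape $\mathbf m$. The sequence $r_j^+$ is nonincreasing in $j$.

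**Rearranging the columns.** Put $q_j'=\varphi(c_j,r_j^+)$. We claim that
$$\sum_{j\le l}q_j\le\sum_{j\le l}\varphi(\tilde c_j,r_j^+)\le\sum_{j\le l}q_j'\qquad\text{for all }l.\tag{16}$$
The first inequality follows from (14) and (15), as $\varphi$ is increasing in $r$.

For the second, note that $\partial_c\varphi=1-(1+cr)^{-2}$ is nonnegative and nondecreasing in both arguments. In particular, $\varphi$ is convex in $c$. The vector $\tilde c$ is a doubly stochastic matrix applied to $c$. By Birkhoff's theorem, it is a convex combination of permutations of $c$. So we may assume that $\tilde c$ is such a permutation.

The functions $f_j=\varphi(\cdot,r_j^+)1_{j\le l}$ satisfy $f_1'\ge f_2'\ge\dots\ge f_p'$. Swapping an inverted pair of the $\tilde c_j$ therefore cannot decrease $\sum_jf_j(\tilde c_j)$. The decreasing order is thus optimal, which proves (16).

**Conclusion.** The function $r_j(q)$ depends only on the partial sums $\sum_{i\le l}q_i$, and is nondecreasing in each of them. So (16) gives $r_j(q)\le r_j(q')$. The matrix $M'=\operatorname{diag}(c_j-q_j')$ satisfies $0\prec M'\preceq C$ and
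$$\frac1{M'_{jj}}=\frac1{c_j}+r_j^+\le\Big(1+\frac{c_j}{\sigma^2}\Big)\Big(\frac1{c_j}+r_j(q')\Big).$$
Hence $M'\succeq e^{-K/p}\,\Phi_{\mathbf m}(M')$. Lemma 7 gives $\operatorname{tr}M'\ge R_\iota(\mathbf m)-K/p$. Finally, (16) with $l=p$ gives $\operatorname{tr}M(P)\ge\operatorname{tr}M'$. ∎

### A.7 Proof of Theorem 6

Here $c_j=c=\alpha^2/p$. First let $k=mp$ with $0\le m\le N$. Take any shape of size at most $k$, let $q$ solve (4), and put $\bar q=\sum_jq_j$. Then $r_j(q)\le\iota N/s^2+m_j\psi(\bar q)$. Since $\varphi$ is increasing and concave in $r$,
$$\bar q/p\le\varphi\big(c,\ \iota N/s^2+m\psi(\bar q)\big).$$
This says that $M'=(c-\bar q/p)I$ satisfies $M'\succeq\Phi_{(m,\dots,m)}(M')$. By Lemma 7, $\alpha^2-\bar q\ge R_\iota(m,\dots,m)$. Thus the rectangle is an optimal shape.

For the rectangle, (4) shows that $R=R_\iota(m,\dots,m)$ satisfies
$$\frac1R=\frac1{\alpha^2}+\frac{m}{p(\sigma^2+R)}+\iota\,\frac{N-m}{p\,s^2}.$$
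After multiplying by $R$, the right side is strictly increasing in $R$. So the positive root is unique and depends continuously on the coefficients. This gives (5). For general $k$, we use monotonicity in $k$ and compare with the two neighboring rectangles.

It remains to identify the estimator (2). For a row sketch, $T$ is block diagonal and equals $\sigma^2I$ on the measured rows. Also, $\eta_\perp^*(I)=(N-m)I_p$. For $\iota=0$, we get
$$\hat\beta=\big(X^\top L^\top LX+(p\sigma^2/\alpha^2)I_p\big)^{-1}X^\top L^\top LY .$$
For $\iota=1$, we have $\widehat W^\top\widehat W+zz^\top=X^\top\Pi X$ and $\sigma^2D^{-1}=n\lambda I_p$, which gives (6). ∎
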